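\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dweak}{\mathrm{D}_{\mathrm{weak}}}
\newcommand{\Dstrong}{\mathrm{D}_{\mathrm{strong}}}

\title{Density-Like Ideals from Blocks of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Kwela and Leonetti: there are continuum many pairwise nonisomorphic tall, and as many nontall, nonpathological density-like ideals on $\omega$ which are not generalized density ideals. One explicit submeasure, built on blocks of sizes $\lceil i^s\rceil$, yields both families, and a counting argument shows that the exponent $s$ is an isomorphism invariant. We also give a brief proof of their characterization of generalized density ideals.
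\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By an ideal we mean a family $\I\subseteq\mathcal{P}(\omega)$ which is stable under subsets and finite unions, includes the family $\Fin$ of finite sets, and does not contain $\omega$. It is tall if every infinite set has an infinite subset in $\I$. Two ideals are isomorphic if some permutation of $\omega$ carries one onto the other.

A map $\varphi:\mathcal{P}(\omega)\to[0,\infty]$ is a lower semicontinuous submeasure (lscsm) if it is monotone and subadditive, vanishes at $\emptyset$, is finite on singletons, and satisfies $\varphi(A)=\sup_n\varphi(A\cap[0,n])$ for all $A$. Its support is the set of all $x$ with $\varphi(\{x\})>0$. We write
$$
\|A\|_\varphi:=\inf_{F\in\Fin}\varphi(A\setminus F)
\quad\text{and}\quad
\Exh(\varphi):=\{A\subseteq\omega:\|A\|_\varphi=0\}.
$$
The ideals of the form $\Exh(\varphi)$ are exactly the analytic P-ideals \cite{Sol}. Such an ideal is nonpathological if $\varphi$ can be taken to be a pointwise supremum of measures, cf. \cite[Section 1.7]{Far00}. We are concerned with the following two classes.

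\begin{defi}\label{def:gdi}
A \textbf{generalized density ideal} is an ideal of the form $\Exh(\sup_m\mu_m)$, where the $\mu_m$ are lscsms whose supports are finite and pairwise disjoint.
\end{defi}

\begin{defi}\label{def:dl}
A lscsm $\varphi$ is \textbf{density-like} if for each $\varepsilon>0$ there is $\delta>0$ such that every sequence $(F_j)$ of pairwise disjoint finite sets with $\varphi(F_j)<\delta$ for all $j$ has a subsequence whose union $F$ satisfies $\varphi(F)<\varepsilon$. In this case the ideal $\Exh(\varphi)$ is called density-like too.
\end{defi}

The first class is due to Farah \cite{Far02}, and the second appears in the work of Solecki and Todorcevic on Tukey reductions \cite{ST}. The first is contained in the second. While studying ideals representable in $c_0$, Borodulin-Nadzieja, Farkas, and Plebanek asked whether the inclusion is strict \cite[Question 5.11]{BFP}:

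\begin{question}\label{q:main}
Can a density-like ideal fail to be a generalized density ideal?
\end{question}

Kwela and Leonetti answered affirmatively, in the following strong form \cite[Theorems 1.3, 3.7, and 4.24]{KL}.

\begin{thm}\label{thm:main}
There are $2^\omega$ pairwise nonisomorphic tall ideals, and $2^\omega$ pairwise nonisomorphic nontall ideals, each of which is nonpathological and density-like but is not a generalized density ideal.
\end{thm}

Their proof, the only one we know of, consists of two separate constructions. The nontall examples come from an operation on ideals studied by Oliver \cite{Oli}, and are told apart by means of a Kat\v{e}tov antichain from \cite{KPST}. The tall examples rest on a theory of equi-density-like sequences, strongly-density-like submeasures, and DL-ideals, and are told apart by means of an almost disjoint family and rapidly growing blocks.

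The purpose of this note is to prove Theorem \ref{thm:main} without these tools, and without using any outside result. The simplifications are the following:
\begin{enumerate}[label=(\roman*)]
\item A single submeasure gives both the tall and the nontall examples, and it is nonpathological by its very definition, see Lemma \ref{lem:basic};
\item It is density-like by a direct passage to a subsequence, so no auxiliary classes of submeasures are needed, see Proposition \ref{prop:dl};
\item The examples are indexed by a real exponent, which is recovered from the ideal by one counting inequality, see Proposition \ref{prop:noniso}.
\end{enumerate}

Several ideas are taken from \cite{KL}. Our submeasure is a supremum of averages of density submeasures, like the one in \cite[Example 4.9]{KL}. The recursive thinning in Proposition \ref{prop:dl} is akin to the one in \cite[Theorem 4.2]{KL}, and the choice of blocks in Proposition \ref{prop:notgdi} follows \cite[Theorems 3.5 and 4.18]{KL}. Cardinalities of blocks are also used, in a different way, to rule out isomorphisms in \cite[Theorem 4.24]{KL}.

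Theorem \ref{thm:main} is proved in Sections \ref{sec:prelim} and \ref{sec:solutions}. Section \ref{sec:char}, which is not needed for it, gives a short proof of the characterization of generalized density ideals in \cite[Theorem 5.3]{KL}.

\section{Preliminaries}\label{sec:prelim}

Put $\N:=\omega\setminus\{0\}$. Every lscsm is countably subadditive; in particular, its value at a set depends only on the trace of that set on the support. We need one well-known fact, cf. \cite[Section 2]{BFP}.

\begin{lem}\label{lem:null}
Let $\varphi$ be a lscsm and let $(E_j)$ be a sequence of pairwise disjoint finite sets. Then $\liminf_j\varphi(E_j)=0$ if and only if $\bigcup_{j\in J}E_j\in\Exh(\varphi)$ for some infinite $J$. Consequently, each of the conditions
$$
\liminf_j\varphi(E_j)=0
\quad\text{and}\quad
\lim_j\varphi(E_j)=0
$$
depends on $\varphi$ only through $\Exh(\varphi)$.
\end{lem}

\begin{proof}
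If the lower limit is $0$, pick an infinite $J$ with $\sum_{j\in J}\varphi(E_j)<\infty$. Then $\bigcup_{j\in J}E_j\in\Exh(\varphi)$ by countable subadditivity. Conversely, a finite set meets only finitely many $E_j$, so $\|\bigcup_{j\in J}E_j\|_\varphi\ge\liminf_j\varphi(E_j)$ for every infinite $J$. For the last claim, note that $\varphi(E_j)\to0$ exactly when every subsequence has lower limit $0$.
\end{proof}

\section{Tall and nontall solutions to Question \ref{q:main}}\label{sec:solutions}

Fix a partition $\{P_{n,k}:1\le k\le n<\infty\}$ of $\N$ into infinite sets such that $P_{1,1}$ is the set of odd numbers. The construction has two parameters: a real $s>0$ and a set $Y\subseteq\omega$ with infinite complement. Cut $\omega\setminus Y$ into consecutive \emph{blocks} $B_1,B_2,\ldots$ with
$$
|B_i|=\lceil i^s\rceil .
$$
We say that $B_i$ has \emph{level} $n$ if $i\in P_{n,k}$ for some $k$. For $A\subseteq\omega$, set
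$$
d_i(A):=\frac{|A\cap B_i|}{|B_i|},
\qquad
\nu_{n,k}(A):=\sup_{i\in P_{n,k}}d_i(A),
$$
and define
$$
\varphi(A):=
\begin{cases}
\displaystyle\sup_{n\in\N}\,\frac1n\sum_{k=1}^n\nu_{n,k}(A) & \text{if }A\cap Y=\emptyset,\\[2mm]
1 & \text{otherwise.}
\end{cases}
$$
Finally, let $\I_{s,Y}:=\Exh(\varphi)$. Directly from the definition, we have
\begin{equation}\label{eq:basic}
\varphi(B_i)=\frac1n\ \text{ if }i\in P_{n,k},
\qquad
\varphi(A)\le\sum_{i\in\N}d_i(A)\ \text{ if }A\cap Y=\emptyset.
\end{equation}

\begin{lem}\label{lem:basic}
$\I_{s,Y}$ is a nonpathological ideal. It is tall if $Y=\emptyset$, and nontall if $Y$ is infinite.
\end{lem}

\begin{proof}
The map $\varphi$ is the pointwise supremum of the Dirac measures at the points of $Y$ and of the probability measures $\frac1n(d_{i_1}+\cdots+d_{i_n})$, where $n\in\N$ and $i_k\in P_{n,k}$ for each $k$. Hence it is a lscsm, and it witnesses nonpathology. Since $\varphi(B_i)=1$ for all odd $i$, we have $\omega\notin\I_{s,Y}$. Moreover, by \eqref{eq:basic},
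\begin{equation}\label{eq:points}
\varphi(\{x\})\to0\ \text{ as }x\to\infty\text{ in }\omega\setminus Y,
\qquad
\varphi(\{y\})=1\ \text{ for all }y\in Y.
\end{equation}
The claims about tallness follow from Lemma \ref{lem:null}, applied to singletons.
\end{proof}

\begin{prop}\label{prop:dl}
$\I_{s,Y}$ is density-like.
\end{prop}

\begin{proof}
Given $\varepsilon>0$, let $\delta:=\min\{\varepsilon,1\}/4$. Let $(F_j)$ be pairwise disjoint finite sets with $\varphi(F_j)<\delta$; in particular, they miss $Y$. By a diagonal argument, we may assume that $a_{n,k}:=\lim_j\nu_{n,k}(F_j)$ exists for all $k\le n$. Note that $\frac1n\sum_k a_{n,k}\le\delta$ for every $n$.

Each $F_l$ meets finitely many blocks, and each block meets finitely many $F_j$. So, for fixed $l$, the following hold for all large $j$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} no block meets both $F_l$ and $F_j$;
\item\label{it:b} if $F_l$ meets a block of level $n$, then $\nu_{n,k}(F_j)\le a_{n,k}+\delta$ for all $k\le n$.
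\end{enumerate}
Passing to a further subsequence, we may assume that they hold whenever $l<j$.

Put $F:=\bigcup_jF_j$ and fix $n$. If $F$ meets no block of level $n$, then $\nu_{n,k}(F)=0$ for all $k$. Otherwise, let $F_l$ be the first term which meets such a block. By \ref{it:a} and \ref{it:b},
$$
\forall k\le n,\quad
\nu_{n,k}(F)=\sup_{j\ge l}\nu_{n,k}(F_j)\le\nu_{n,k}(F_l)+a_{n,k}+\delta.
$$
The average of the right-hand side over $k$ is at most $3\delta$. Hence $\varphi(F)\le3\delta<\varepsilon$.
\end{proof}

\begin{prop}\label{prop:notgdi}
$\I_{s,Y}$ is not a generalized density ideal.
\end{prop}

\begin{proof}
Suppose that $\Exh(\varphi)=\Exh(\psi)$, where $\psi=\sup_m\mu_m$ is as in Definition \ref{def:gdi}. Choose recursively, for each pair $(n,k)$, a block $D_{n,k}\in\{B_i:i\in P_{n,k}\}$ so that no support of a $\mu_m$ meets two of the chosen blocks. This can be done because, at each step, the supports meeting the earlier blocks cover a finite set, whereas $P_{n,k}$ is infinite.

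Let $E_n:=D_{n,1}\cup\cdots\cup D_{n,n}$. By the choice of the blocks, $\psi(E_n)=\psi(D_{n,k_n})$ for some $k_n\le n$. Since $\varphi(D_{n,k_n})=1/n\to0$, Lemma \ref{lem:null} gives $\psi(E_n)=\psi(D_{n,k_n})\to0$. Applying the lemma again, we get $\varphi(E_n)\to0$. But $\varphi(E_n)=1$ for all $n$.
\end{proof}

It remains to see that the ideal determines the exponent.

\begin{prop}\label{prop:noniso}
If $0<t<s$, then $\I_{t,Y}$ and $\I_{s,Y}$ are not isomorphic.
\end{prop}

\begin{proof}
Keep the notation $B_i,d_i,\varphi$ for the exponent $s$, and write $B_i',\varphi'$ for the exponent $t$. Suppose that a permutation $f$ carries $\I_{t,Y}$ onto $\I_{s,Y}$, and put $C_i:=f[B_i']$. The lscsms $\varphi'$ and $A\mapsto\varphi(f[A])$ define the same ideal, so we can compare them by Lemma \ref{lem:null}. First, by \eqref{eq:points}, we get $\varphi(\{f(x)\})\to0$ as $x\to\infty$ in $\omega\setminus Y$, hence $C_i\cap Y=\emptyset$ for all large $i$. Second, since $\varphi'(B_i')=1$ for odd $i$, there is $\varepsilon>0$ such that $\varphi(C_i)\ge\varepsilon$ for all large odd $i$.

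For large $N\in\N$, let $C$ be the union of the $N$ disjoint sets $C_i$ with $i$ odd and $N<i\le3N$. Then $|C|=O(N^{1+t})$. Summing the inequality in \eqref{eq:basic} over these $N$ sets, we obtain, for every real $M>0$,
$$
\varepsilon N\le\sum_{j\in\N}d_j(C)\le M+\frac{|C|}{M^s}.
$$
Indeed, each $j\le M$ contributes at most $1$ to the sum, and $|B_j|\ge M^s$ for $j>M$. The choice $M:=\varepsilon N/2$ gives $\varepsilon N/2=O(N^{1+t-s})$ as $N\to\infty$, which is false because $t<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the families $\{\I_{s,\emptyset}:s>0\}$ and $\{\I_{s,Y}:s>0\}$, where $Y$ is the set of even numbers. By Lemma \ref{lem:basic}, the first consists of tall ideals, the second of nontall ones, and all of them are nonpathological. The remaining properties are given by Propositions \ref{prop:dl}, \ref{prop:notgdi}, and \ref{prop:noniso}.
\end{proof}

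\section{Characterization of Generalized Density Ideals}\label{sec:char}

Let $r=(r_l)$ be a strictly increasing sequence in $\omega$. We call an infinite sequence $(F_n)$ of nonempty finite sets \emph{$r$-separated} if for each $n$ there is $l$ with $\max F_n\le r_l<\min F_{n+1}$. In this terminology, \cite[Definitions 5.1 and 5.2]{KL} read as follows.

\begin{defi}
A lscsm $\varphi$ satisfies \textbf{condition} $\Dweak$ if for each $\varepsilon>0$ there are $\delta>0$ and $r$ such that $\varphi(\bigcup_nF_n)<\varepsilon$ whenever $(F_n)$ is $r$-separated and $\varphi(F_n)<\delta$ for all $n$. It satisfies \textbf{condition} $\Dstrong$ if, in addition, one $r$ works for all $\varepsilon$.
\end{defi}

The next result is \cite[Theorem 5.3]{KL}, stated for an arbitrary lscsm defining the ideal.

\begin{thm}\label{thm:char}
For an ideal $\I=\Exh(\varphi)$, where $\varphi$ is a lscsm, the following are equivalent:
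\begin{enumerate}[label={\rm(\textsc{c}\arabic*)}]
\item\label{c1} $\I$ is a generalized density ideal;
\item\label{c2} $\varphi$ satisfies condition $\Dstrong$;
\item\label{c3} $\varphi$ satisfies condition $\Dweak$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{c1} $\implies$ \ref{c2} Write $\I=\Exh(\psi)$, with $\psi=\sup_m\mu_m$ as in Definition \ref{def:gdi}. Choose $r$ so that each support of a $\mu_m$ which meets $[0,r_l]$ lies in $[0,r_{l+1}]$. Then a support meets at most two of the intervals $[0,r_0],(r_0,r_1],\ldots$, and hence at most two terms of any $r$-separated sequence.

Suppose that $r$ fails for some $\varepsilon>0$. We define pairwise disjoint finite sets $G_1,G_2,\ldots$ recursively. Given $H:=\bigcup_{i<j}G_i$, pick $\delta\in(0,1/j)$ with $\delta|H|<\varepsilon/2$, and an $r$-separated sequence $(F_n)$ with $\varphi(F_n)<\delta$ for all $n$ and $\varphi(\bigcup_nF_n)\ge\varepsilon$. Discard the terms meeting $H$, of which there are at most $|H|$. By lower semicontinuity, finitely many of the remaining terms have a union $G_j$ with $\varphi(G_j)>\varepsilon/2$. Let $E_j$ be one of these finitely many terms with the largest $\psi$-value, so that $\psi(G_j)\le2\psi(E_j)$.

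Since $\varphi(E_j)<1/j$, Lemma \ref{lem:null} gives $\psi(E_j)\to0$. Thus $\psi(G_j)\to0$, and the same lemma gives $\varphi(G_j)\to0$, a contradiction.

\ref{c2} $\implies$ \ref{c3} This is trivial.

\ref{c3} $\implies$ \ref{c1} For $j\in\N$, let $\delta_j$ and $r^j$ correspond to $\varepsilon=1/j$. Cut $\omega$ into consecutive finite intervals $S_1,S_2,\ldots$ such that $S_m$ contains a term of each of $r^1,\ldots,r^m$, and put $\psi(A):=\sup_m\varphi(A\cap S_m)$. It suffices to show that $\I=\Exh(\psi)$, and one inclusion follows from $\psi\le\varphi$.

Let $A\in\Exh(\psi)$ and $j\in\N$. There is $m_0\ge j$ with $\varphi(A\cap S_m)<\delta_j$ for all $m\ge m_0$. The nonempty sets $A\cap S_m$ with $m\ge m_0$ even are either finitely many or form an $r^j$-separated sequence. In both cases their union $A'$ satisfies $\|A'\|_\varphi<1/j$. The same holds for odd $m$, so $\|A\|_\varphi<2/j$. As $j$ is arbitrary, $A\in\I$.
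\end{proof}

\section{Concluding Remarks}

The proofs of Propositions \ref{prop:dl} and \ref{prop:notgdi} work for nonempty finite blocks of any sizes; the sizes matter only for tallness and for nonisomorphism. With singleton blocks and $Y=\emptyset$, the submeasure becomes, up to relabeling,
$$
A\longmapsto\sup_{n\in\N}\frac{|\{k\le n:A\cap P_{n,k}\neq\emptyset\}|}{n}
\qquad(A\subseteq\N).
$$
This gives a nontall example of the kind considered in \cite[Section 3]{KL}, and it already answers Question \ref{q:main}.

\end{document}
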